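\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Pro}[Theo]{Proposition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{cor}[Theo]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[Theo]{Definition}
\newtheorem{exam}[Theo]{Example}
\newtheorem{hyp}[Theo]{Convention}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ak}{\mathbb A^{1,\mathrm{an}}_k}
\newcommand{\h}[1]{\mathscr H(#1)}
\newcommand{\nor}[1]{\lVert #1\rVert}
\newcommand{\nsp}[1]{\lVert #1\rVert_{\mathrm{Sp}}}
\newcommand{\ct}{\mathbin{\widehat\otimes}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sap}{\Sigma^{\mathrm{ap}}}
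\newcommand{\ud}{\mathbf d}
\newcommand{\dd}[1]{\frac{\mathrm d}{\mathrm d#1}}

\begin{document}

\title[Spectrum for an arbitrary derivation]{Spectrum of $p$-adic differential modules for an arbitrary derivation, in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Azzouz proved that the Berkovich spectrum of a $p$-adic differential module at a point of type (2) or (3) of a curve is a finite union of translates of $\ZZ_p$, provided that the derivation is $S\dd S$ or an \'etale pull-back of it. We remove the restrictions on the point, on the dimension and on the derivation. At any point of any analytic space, and for any bounded derivation $d$, the spectrum of a differential module is a finite union of translates of the spectrum of $d$. The module decomposes accordingly, and we compute the radii of convergence of all constant twists of the summands. The statement fails for general complete differential fields.
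\end{abstract}
\maketitle

\section{Introduction}

The generic radius of convergence of a $p$-adic differential equation is computed by the spectral norm of its connection. The spectrum of the connection in the sense of Berkovich \cite[Chapter 7]{Ber} is a finer invariant. Its study was started by Azzouz, first for constant coefficients \cite{Azz20} and over fields of formal power series \cite{Azz21}.

Let $k$ be an algebraically closed complete ultrametric field of characteristic zero and residue characteristic $p>0$, and put $\omega=|p|^{1/(p-1)}$. We write $D^+(a,s)$ for a closed disk of the Berkovich line $\Ak$, and $x_{a,s}$ for its Shilov point. The spectrum of a differential module $(M,\nabla)$ is a compact set $\Sigma_\nabla\subset\Ak$.

The main theorem of \cite{Azz24} concerns differential modules over $(\h{x_{0,r}},S\dd S)$. It states that
\begin{equation}\label{eq:azz}
\Sigma_\nabla=\{z_1,\dots,z_\nu\}+\ZZ_p,
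\end{equation}
that $M$ has a corresponding decomposition, finer than Robba's \cite{Rob}, and that the $z_i$ determine the radii of $(M,\nabla-a)$ for all $a\in k$. Formula \eqref{eq:azz} is also proved there at points of type (2) and (3) of quasi-smooth curves, for \'etale pull-backs of $S\dd S$. The other assertions are extended to such points, for suitable pull-backs, in \cite{AzzII}. The proofs combine a spectral version of Young's theorem with the map $S\mapsto S^p$, and this dictates the choice of the derivation. Since the spectrum depends on that choice, two questions remain.
\begin{itemize}
\item What replaces $\ZZ_p$, and what replaces Frobenius, for other derivations?
\item Does the theorem depend on working at a point of type (2) or (3) of a curve?
\end{itemize}

To state the answer, we extend the addition of $k$ to $\Ak$ by the rule $x_{a,r}+x_{b,s}=x_{a+b,\max(r,s)}$ and by passage to the limit (see \S\ref{sec:add}). We write $r(y)$ for the radius of a point $y$. The main result is the following.

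\begin{Theo}\label{main}
Let $x$ be any point of any $k$-analytic space, and let $d$ be any bounded $k$-linear derivation of $K=\h x$. Let $\Sigma_d$ be the spectrum of $d$, and let $\rho\ge0$ be the largest number such that $D^+(0,\rho)\subset\Sigma_d$. Let $(M,\nabla)$ be a nonzero differential module over $(K,d)$.
\begin{enumerate}
\item There are $z_1,\dots,z_\nu\in\Ak$, with $\nu\le\dim_KM$, such that
\[\Sigma_\nabla=\{z_1,\dots,z_\nu\}+\Sigma_d .\]
\item More precisely, $M$ has a unique decomposition $M=\bigoplus_{i=1}^\nu M_i$ into nonzero differential submodules with pairwise distinct spectra, such that all nonzero subquotients of $M_i$ have the same spectrum. This spectrum has a point of minimal radius, and it equals $z_i+\Sigma_d$ for any such point $z_i$.
\item The connected components of $\Sigma_\nabla$ are points or closed disks of radius $\rho$. Every point of $\Sigma_\nabla$ of radius $>\rho$ is isolated, and is the projection of an element of $K^{alg}$. For each $s>\rho$, the set $x_{0,s}+\Sigma_\nabla$ is finite.
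\item The set $\Sigma_d\cap k$ is a subgroup of $k$.
\end{enumerate}
\end{Theo}

The point $x$ is not assumed to be monomial, and $d$ is not assumed to extend to a neighbourhood of $x$. Assertion (3) applies in particular to $\Sigma_d$.

The link with the radii holds in the same generality. We use the subsidiary radii attached to a bounded derivation by Kedlaya and Xiao \cite[\S1.2]{KX}. For $\dd S$ on $\h{x_{0,r}}$, these are the spectral radii of \cite{Azz24}.

\begin{Theo}\label{radii}
Keep the above notation. Let $S\in K$ satisfy $d(S)\neq0$, and set
\[\partial=\frac{1}{d(S)}\,d,\qquad r_\partial=\frac{\omega}{\nsp\partial},\qquad
\ell(Z)=\sum_{n\ge1}\partial^{\,n-1}\Big(\frac1{d(S)}\Big)\frac{Z^n}{n!}.\]
For $a\in k$, let $\delta_i(a)=\min\{|T(y)-a|;\ y\in z_i+\Sigma_d\}$. Then all the subsidiary $\partial$-radii of $(M_i,\nabla-a)$ are equal to
\[\sup\{R\in(0,r_\partial);\ \delta_i(a)\,|\ell|_R\le\omega\},\]
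where $|\cdot|_R$ is the Gauss norm of radius $R$.
\end{Theo}

For $x=x_{0,r}$ and $d=S\dd S$, we have $\Sigma_d=\ZZ_p$ and $\ell=\log(1+Z/S)$. We then recover the shape, the decomposition and the radii found in \cite{Azz24} (Example~\ref{ex:torus}). In general one cannot simply replace $\ZZ_p$ in \eqref{eq:azz} by another group. Already at $x_{0,1}$, there is a derivation with rational coefficient whose spectrum consists of $0$ and an infinite sequence of points $x_{0,s_n}$ (Example~\ref{ex:inf}). In that example, distinct translates of $\Sigma_d$ can meet.

The role of Frobenius is played by a tower of subfields that is canonically attached to $d$.

\begin{Theo}\label{frob}
Keep the notation of Theorem~\ref{main}, and let $s>\rho$. Then
\[F_s=\{f\in K;\ \limsup_j|d^j(f)|^{1/j}\le s\}\]
is a closed $d$-stable subfield of finite index in $K$. If $D^+(a,s)$ meets $z_i+\Sigma_d$, then $M_i\simeq K\otimes_{F_s}V$ for a differential module $V$ over $(F_s,d)$ whose spectrum lies in $D^+(a,s)$.
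\end{Theo}

This extends the Frobenius antecedent of Christol and Dwork \cite{CD}, which was constructed in \cite{KX} for derivations of rational type. For an arbitrary bounded derivation, Ohkubo \cite{Ohk} has obtained the decomposition by subsidiary radii over any complete field. It is therefore natural to ask whether Theorem~\ref{main} holds over every complete extension of $k$. It does not: assertion (1) fails, in rank one, over the completion of a rational function field in countably many variables (Proposition~\ref{counter}). Residue characteristic zero is not considered here.

The paper is organized as follows. Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:approx} we show that $d$ is a norm limit of operators that are linear over subfields of finite index. The main input is a theorem of Gabber and Ramero. In Section~\ref{sec:iso} we deduce assertion (3) of Theorem~\ref{main}. Section~\ref{sec:main} completes the proofs of the three theorems, and Section~\ref{sec:ex} contains the examples and the counterexample. We use neither Young's theorem nor the results of \cite{Azz24}.

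\section{Preliminaries}\label{sec:prel}

\begin{hyp}
The fields $k$ and $K=\h x$ and the derivation $d$ are as in Theorem~\ref{main}. Note that $|k^\times|$ is dense in $\mathbb R_{>0}$, and that $K$ has a dense subfield which is finitely generated over $k$.
\end{hyp}

\subsection{Differential modules and extension of scalars}\label{sec:tensor}
A differential module over $(K,d)$ is a finite-dimensional $K$-vector space $M$ with a $k$-linear map $\nabla$ such that $\nabla(fm)=d(f)m+f\nabla(m)$. We give $M$ the maximum norm attached to a basis.

Let $0<\alpha<1$. A family $(e_i)$ of nonzero vectors in a normed space is \emph{$\alpha$-orthogonal} if $\nor{\sum c_ie_i}\ge\alpha\max|c_i|\nor{e_i}$ for all scalars $c_i$. Over a complete field, every finite-dimensional normed space has an $\alpha$-orthogonal basis \cite[2.6.2/3]{BGR}. For an $\alpha$-orthogonal family, the tensor norm satisfies
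\begin{equation}\label{eq:orth}
\nor{\textstyle\sum e_i\otimes w_i}\ge\alpha\max\nor{e_i}\nor{w_i}
\end{equation}
(see \cite[\S17]{Sch}). For a $k$-Banach space $E$ and a complete extension $L$ of $k$, we write $E_L=E\ct_kL$. We denote by $\cL_k(E)$ the algebra of bounded operators on $E$. Letting $\alpha\to1$ in \eqref{eq:orth} gives the following standard facts.
\begin{itemize}
\item Extension of scalars preserves isometric embeddings, and lower bounds of the form $\nor{Ae}\ge c\nor e$.
\item The maps $E\to E_L$ and $\cL_k(E)_L\to\cL_L(E_L)$ are isometric.
\item For $B\in E[T]$ and $y\in\Ak$, let $B(y)\in E_{\h y}$ be the value of $B$ at $T(y)$. Then $y\mapsto\nor{B(y)}$ is continuous.
\end{itemize}
Since $k$ is algebraically closed, the norm of $K_L$ is multiplicative \cite[Corollaire 3.14]{Poi}.

\subsection{Addition on the affine line}\label{sec:add}
For $y\in\Ak$ and $a\in k$, we write $|y-a|=|T(y)-a|$ and $r(y)=\inf_{a\in k}|y-a|$. The functions $y\mapsto|y-a|$ separate the points and define the topology. An element $t$ of a valued extension of $k$ has a projection $\pi(t)\in\Ak$, given by $|\pi(t)-a|=|t-a|$.

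Suppose that $y$ and $z$ are defined by decreasing sequences of disks $D^+(a_i,r_i)$ and $D^+(b_i,s_i)$. We let $y+z$ be the point defined by the disks $D^+(a_i+b_i,\max(r_i,s_i))$. Equivalently,
\[|(y+z)-c|=\inf_{a+b=c}\max(|y-a|,|z-b|).\]
This is the product of \cite[\S5.2]{Ber} for the additive group. It is commutative and associative, and $r(y+z)=\max(r(y),r(z))$. The map $y\mapsto y+z$ is continuous, because $|(y+z)-c|$ is the uniform limit of $\max(|y-(c-b_i)|,s_i)$.

For $s\ge0$ we set $\tau_s(y)=y+x_{0,s}$, so that
\[|\tau_s(y)-a|=\max(|y-a|,s).\]
The map $\tau_s$ fixes the points of radius $\ge s$. Its fiber over $x_{a,s}$ is $D^+(a,s)$, and its other fibers have at most one point. A subset of $\Ak$ is called \emph{$s$-saturated} if it is a union of fibers of $\tau_s$, that is, if it contains every disk $D^+(a,s)$ that it meets.

\begin{Lem}\label{limit}
Let $X,Y\subset\Ak$ be compact and let $\sigma\ge0$. If $\tau_s(X)=\tau_s(Y)$ for all $s>\sigma$, then $\tau_\sigma(X)=\tau_\sigma(Y)$.
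\end{Lem}
\begin{proof}
For $y\in X$, the sets $\{w\in Y;\ \tau_s(w)=\tau_s(y)\}$ with $s>\sigma$ are compact, nonempty and nested. A common point $w$ satisfies $\tau_\sigma(w)=\tau_\sigma(y)$. We conclude by symmetry.
\end{proof}

\subsection{The spectrum}
Let $E$ be a $k$-Banach space and $A\in\cL_k(E)$. The spectrum $\Sigma_A$ is the set of $y\in\Ak$ such that $A-T(y)$ is not invertible in $\cL_k(E)_{\h y}$. We use the following properties.
\begin{itemize}
\item[(S1)] If $E\ne0$, then $\Sigma_A$ is compact and nonempty. For $a\in k$, we have $\max_{y\in\Sigma_A}|y-a|=\nsp{A-a}$. If $a\notin\Sigma_A$, we have $\min_{y\in\Sigma_A}|y-a|=\nsp{(A-a)^{-1}}^{-1}$. See \cite[Theorem 7.1.2]{Ber} and \cite[Lemma 2.20]{Azz20}.
\item[(S2)] For $t\in L$, the element $A-t$ is invertible in $\cL_k(E)_L$ if and only if $\pi(t)\notin\Sigma_A$ \cite[Proposition 7.1.6]{Ber}.
\item[(S3)] If $\Sigma_A$ is a finite disjoint union of compact sets $X_i$, then $E$ is the topological direct sum of closed $A$-stable subspaces $E_i$ with $\Sigma_{A|E_i}=X_i$. This is the Shilov idempotent theorem, applied in a maximal commutative subalgebra containing $A$ \cite[Proposition 7.2.4, Theorem 7.4.1]{Ber}.
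\end{itemize}

\begin{Defi}
An element $t\in L$ is an \emph{approximate eigenvalue} of $A$ if the infimum of $\nor{(A-t)e}/\nor e$ over $E_L\setminus\{0\}$ is zero. By \S\ref{sec:tensor}, applied to the extension $L/\h{\pi(t)}$, this depends only on $\pi(t)$. We denote by $\Sap_A$ the set of projections of approximate eigenvalues.
\end{Defi}

\section{Approximation of a derivation by linear operators}\label{sec:approx}

The aim of this section is the following result.

\begin{Theo}\label{approx}
For every $\varepsilon>0$, there are a closed subfield $F\supset k$ of finite index in $K$ and a bounded $F$-linear map $d':K\to K$ such that $\nor{d-d'}<\varepsilon$.
\end{Theo}

At a monomial point, one can take for $F$ the closed subfield generated by the $p^l$-th powers of the coordinates. At a general point, we choose the coordinates in terms of $\varepsilon$, using the K\"ahler seminorm of \cite{Tem}. We write $K^\circ$ for the valuation ring of $K$.

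\begin{Theo}[{Gabber--Ramero \cite[Theorem 6.5.20]{GR}}]\label{GR}
For any valued extension $K$ of the algebraically closed valued field $k$, the $K^\circ$-module $\Omega_{K^\circ/k^\circ}$ is torsion-free.
\end{Theo}

\begin{Lem}\label{coord}
Assume $d\neq0$, and let $C>1$. There are $S_1,\dots,S_m\in K^\times$ and commuting bounded $k$-linear derivations $\theta_1,\dots,\theta_m$ of $K$ such that
\[d=\sum_{i=1}^m\frac{d(S_i)}{S_i}\,\theta_i\qquad\text{and}\qquad
\Big\lVert\binom{\theta_i}{j}\Big\rVert\le C^{3j-2}\quad\text{for all } j\ge1.\]
\end{Lem}
\begin{proof}
Put $\Lambda=\Omega_{K^\circ/k^\circ}$, and write $\ud$ for the universal derivation. By Theorem~\ref{GR}, $\Lambda$ is a submodule of $\Lambda[1/p]=\Omega_{K/k}$. The formula $\nor w=\inf\{|c|;\ c\in k^\times,\ w\in c\Lambda\}$ defines a $K$-seminorm on $\Omega_{K/k}$ with $\nor{\ud f}\le|f|$. Let $W$ be the quotient by its kernel. The differentials of the generators of a dense subfield of $K$ span a dense subspace of $W$. Hence $m=\dim_KW$ is finite. A bounded derivation gives a linear form on $\Omega_{K/k}$ that is bounded on $\Lambda$, and so factors through $W$. In particular $m\geq 1$.

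The vectors $\ud f/f$ span $W$ and have norm at most $1$. Choose $S_1,\dots,S_m$ such that the absolute value of the determinant of $(\ud S_i/S_i)_i$, in a fixed basis of $W$, is at least $C^{-1}$ times its supremum over all choices. After multiplying by constants, we may assume $C^{-1}\le|S_i|\le1$. Define derivations $\theta_i$ by
\begin{equation}\label{eq:theta}
\ud f=\sum_i\theta_i(f)\,\frac{\ud S_i}{S_i}\quad\text{in }W.
\end{equation}
Cramer's rule gives $\nor{\theta_i}\le C$. We have $\theta_i(S_i)=S_i$, and $\theta_i(S_l)=0$ for $l\neq i$. Every bounded derivation $\partial$ equals $\sum_i(\partial(S_i)/S_i)\theta_i$. This gives the formula for $d$, and shows that the commutators of the $\theta_i$ vanish.

Let $\theta$ be one of the $\theta_i$. We prove the estimate by induction on $j$, the case $j=1$ being done. Let $j\ge2$ and $\Delta=\binom\theta j$. This operator is bounded, and it kills $k$ and all the $S_i$. We have
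\begin{equation}\label{eq:vdm}
\binom\theta j(fg)=\sum_{l=0}^j\binom\theta l(f)\binom\theta{j-l}(g).
\end{equation}
By the induction hypothesis, $|\Delta(fg)-f\Delta(g)-g\Delta(f)|\le C^{3j-4}|fg|$. Put $I=\{f\in K;\ |f|\le C^{3j-4}\}$. Then $\Delta$ induces a $k^\circ$-derivation $K^\circ\to K/I$, hence a $K^\circ$-linear map $u:\Lambda\to K/I$. Since $\Delta$ is bounded, $p^Nu=0$ for some $N$.

Let $|f|\le C^{-2}$. Then $\theta_i(f)/S_i\in K^\circ$, so that
\[w=\ud f-\sum_i\frac{\theta_i(f)}{S_i}\,\ud S_i\]
lies in $\Lambda$. By \eqref{eq:theta} its seminorm is zero. As $\Lambda$ is torsion-free, it follows that $w=p^Nw'$ in $\Lambda$ for some $w'$. Thus $u(w)=0$, which means that $\Delta(f)\in I$. By the density of $|k^\times|$, we obtain $\nor\Delta\le C^2\cdot C^{3j-4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
We may assume $d\ne0$. As in \cite[\S1.4]{KX}, we let roots of unity act by Taylor series. Let $q$ be a power of $p$ with $2|q|\nor d<\varepsilon$. For an integer $n\ge0$, let $\psi(n)$ be the remainder of $n$ modulo $q$. Write $\psi(n)=\sum_{\zeta^q=1}c_\zeta\zeta^n$ with $c_\zeta\in k$. Expanding $\zeta^n=\sum_j(\zeta-1)^j\binom nj$, we obtain
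\[n-\psi(n)=\sum_{j\ge0}b_j\binom nj,\]
where the $|b_j|$ tend to zero geometrically. The $b_j$ are iterated differences of a function with values in $q\ZZ$, so $|b_j|\le|q|$. We can therefore choose $C>1$ such that $C^3|\zeta-1|<1$ for all $\zeta$, and $|b_j|C^{3j}\le2|q|$ for all $j$.

Apply Lemma~\ref{coord} with this $C$. The series
\[\zeta^{\theta_i}=\sum_{j\ge0}(\zeta-1)^j\binom{\theta_i}j\]
converge in $\cL_k(K)$. They commute with each other, and they are ring homomorphisms by \eqref{eq:vdm}. The formal identity $(1+X)^\theta(1+Y)^\theta=(1+X+Y+XY)^\theta$ gives $\zeta^{\theta_i}\xi^{\theta_i}=(\zeta\xi)^{\theta_i}$. So these operators generate a finite group of continuous $k$-automorphisms of $K$. Its fixed field $F$ is closed and of finite index. The operator $\theta_i'=\sum_\zeta c_\zeta\zeta^{\theta_i}$ is $F$-linear, and
\[\nor{\theta_i-\theta_i'}=\Big\lVert\sum_jb_j\binom{\theta_i}j\Big\rVert\le2|q|.\]
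Since $|d(S_i)/S_i|\le\nor d$, we can take $d'=\sum_i(d(S_i)/S_i)\theta_i'$.
\end{proof}

\section{Isolated points and disks in the spectrum}\label{sec:iso}

In this section $(M,\nabla)$ is a differential module of rank $n\ge1$ over $(K,d)$.

\subsection{Points that are not approximate eigenvalues}

\begin{Pro}\label{isolated}
Every $y\in\Sigma_\nabla\setminus\Sap_\nabla$ is isolated in $\Sigma_\nabla$ and belongs to $\pi(K^{alg})$.
\end{Pro}
\begin{proof}
Let $c>0$ satisfy $\nor{(\nabla-T(y))m}\ge c\nor m$ on $M_{\h y}$. In a basis we have $\nabla=d+G$, where $G$ is a matrix over $K$. By Theorem~\ref{approx}, there are a closed subfield $F$ of finite index and an $F$-linear operator $A=d'+G$ with $\nor{\nabla-A}<c$. Then $A-T(y)$ has the same lower bound $c$.

Let $\chi\in F[T]$ be the characteristic polynomial of $A$, and let $B\in\operatorname{End}_F(M)[T]$ be the adjugate of $T-A$. Thus $(T-A)B=B(T-A)=\chi$. We have $\chi(y)\neq0$. If $y\in k$, this holds because $A-y$ is injective. Otherwise it holds because $T(y)$ is transcendental over $k$. The lower bound gives $c\nor{B(y)}\le|\chi(y)|$. By continuity,
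\begin{equation}\label{eq:near}
\nor{B(w)}\,\nor{\nabla-A}<|\chi(w)|
\end{equation}
for all $w$ in a neighbourhood $U$ of $y$.

Let $X$ be the finite set of projections of the roots of $\chi$ in $K^{alg}$, and let $w\in U\setminus X$. We claim that $\chi(w)$ is a unit of $F_{\h w}$. If not, it is killed by a character of this Banach algebra \cite[Corollary 1.2.4]{Ber}. Then $T(w)$ becomes a root of $\chi$ in a valued extension of $F$, so that $w\in X$. This proves the claim. As the norm is multiplicative, $T(w)-A$ has the inverse $\chi(w)^{-1}B(w)$, of norm at most $\nor{B(w)}/|\chi(w)|$. By \eqref{eq:near}, $T(w)-\nabla$ is invertible as well. Hence $U\cap\Sigma_\nabla\subset X$.
\end{proof}

\subsection{Approximate eigenvalues}
The next lemma is a quantitative form of the classical proof of the linear independence of exponentials.

\begin{Lem}\label{wronski}
Let $t_0,\dots,t_n\in L$ be approximate eigenvalues of $\nabla$. Then $t_j-t_i$ is an approximate eigenvalue of $d$ for some $i\ne j$.
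\end{Lem}
\begin{proof}
Let $E$ be the fraction field of $K_L$. It is a valued field, and $d$ extends to it with the same norm. Suppose that the conclusion fails. Then there is $c>0$ such that
\begin{equation}\label{eq:logder}
|d(f)/f-(t_j-t_i)|\ge c\qquad(i\neq j)
\end{equation}
for all nonzero $f\in K_L$. This remains true for $f=g/h\in E^\times$, because the logarithmic derivative of $gh^{p^l-1}$ tends to that of $f$ as $l\to\infty$.

Extend $\nabla$ to $E^n$. Let $C\ge c$ bound the norms of the $\nabla-t_i$ on $E^n$, and put $\kappa=c/C$. Choose $v_i\ne0$ with $\nor{(\nabla-t_i)v_i}<c\kappa^n\nor{v_i}$. We show, by induction on the size of the nonempty set $J\subset\{0,\dots,n\}$, that
\[\Big\lVert\sum_{i\in J}f_iv_i\Big\rVert\ge\kappa^{\#J-1}\max_{i\in J}\nor{f_iv_i}\qquad(f_i\in E).\]
Call $v$ the sum. After a division, we may assume that the maximum is attained at an index $j$ with $f_j=1$. If it is attained only there, then $\nor v=\nor{v_j}$ and we are done. Otherwise, consider
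\[(\nabla-t_j)v=\sum_{i\ne j}\big(d(f_i)-(t_j-t_i)f_i\big)v_i+\sum_if_i(\nabla-t_i)v_i .\]
By \eqref{eq:logder} and the induction hypothesis, the first sum has norm at least $c\kappa^{\#J-2}\nor{v_j}$. The second sum has strictly smaller norm. Hence $C\nor v\ge c\kappa^{\#J-2}\nor{v_j}$, as required.

It follows that $v_0,\dots,v_n$ are linearly independent in $E^n$, which is absurd.
\end{proof}

\begin{cor}\label{radius}
If $y\in\Sap_\nabla$ and $s=r(y)>0$, then $x_{0,s}\in\Sap_d$.
\end{cor}
\begin{proof}
Let $L$ be the completion of $\h y(U_0,\dots,U_n)$ for the Gauss norm with $|U_i|=s$, and put $t_i=T(y)+U_i$. Then $\pi(t_i)=y$, and $\pi(t_j-t_i)=x_{0,s}$ for $i\neq j$. Apply Lemma~\ref{wronski}.
\end{proof}

\begin{Pro}\label{saturated}
If $s>0$ and $x_{0,s}\in\Sap_d$, then $\Sigma_\nabla$ is $s$-saturated.
\end{Pro}
\begin{proof}
Let $y,y'$ lie in the same closed disk of radius $s$, with $y\notin\Sigma_\nabla$. We must show that $y'\notin\Sigma_\nabla$. Choose a complete extension $L$ and elements $t,t'\in L$ that project to $y,y'$. Then $|t-t'|\le s$. Put $\varepsilon=\nor{(\nabla-t)^{-1}}^{-1}$.

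The ring $K\otimes_kk(T)$ is dense in $K_{\h{x_{0,s}}}$, whose norm induces the Gauss norm $|\cdot|_s$ on $K[T]$. After clearing denominators, the hypothesis gives a nonzero $f\in K[T]$ with
\[|d(f)-Tf|_s<\varepsilon|f|_s .\]
Here $d$ acts on the coefficients. For $s'>s$ close enough to $s$, the same inequality holds for $|\cdot|_{s'}$, and one monomial of $f$ strictly dominates the others for $|\cdot|_{s'}$. Choose such an $s'$ of the form $|b|$ with $b\in k$. Then, for every $\lambda\in L$ with $|\lambda|=s'$, the element $f(\lambda)$ is a unit of $K_L$ of norm $|f|_{s'}$, and
\[|d(f(\lambda))/f(\lambda)-\lambda|<\varepsilon .\]
This applies to $\lambda=b$ and to $\lambda=b+t-t'$. So the unit $u=f(b+t-t')/f(b)$ satisfies $d(u)/u=t-t'+e$ with $|e|<\varepsilon$. In $\cL_k(M)_L$ we obtain
\[u^{-1}(\nabla-t)u=\nabla-t'+e .\]
Since $|u||u^{-1}|=1$, the left side has an inverse of norm at most $1/\varepsilon$. Hence $\nabla-t'$ is invertible, and $y'\notin\Sigma_\nabla$ by (S2).
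\end{proof}

\begin{Theo}\label{shape}
The set $\Sigma_\nabla$ is $\rho$-saturated. Its points of radius $>\rho$ are isolated and lie in $\pi(K^{alg})$. For $s>\rho$, the set $\tau_s(\Sigma_\nabla)$ is finite. The connected components of $\Sigma_\nabla$ are the fibers of $\tau_\rho$ that it contains.
\end{Theo}
\begin{proof}
The first assertion is empty if $\rho=0$. If $\rho>0$, then $x_{0,\rho}$ is a non-isolated point of $\Sigma_d$. It lies in $\Sap_d$ by Proposition~\ref{isolated}, and Proposition~\ref{saturated} applies.

Let $y\in\Sap_\nabla$ with $r(y)>0$. By Corollary~\ref{radius} and Proposition~\ref{saturated}, $\Sigma_d$ is $r(y)$-saturated. It contains $0$, so $r(y)\le\rho$. The second assertion now follows from Proposition~\ref{isolated}.

Let $s>\rho$. A point of $\Sigma_\nabla$ is either isolated or contained in an open disk of radius $s$. So $\tau_s$ is locally constant on the compact set $\Sigma_\nabla$, and takes finitely many values there. A connected component therefore lies in a fiber of $\tau_s$ for each $s>\rho$, hence in a fiber of $\tau_\rho$. These fibers are connected.
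\end{proof}

\section{Spectrum of a differential module}\label{sec:main}

\subsection{Spectral subspaces}
Let $s>\rho$. By Theorem~\ref{shape} and (S3), a differential module decomposes as a finite direct sum
\[M=\bigoplus_{w\in\tau_s(\Sigma_\nabla)}M_{s,w}\]
of nonzero closed $\nabla$-stable $k$-subspaces, where $\nabla$ has spectrum $\Sigma_\nabla\cap\tau_s^{-1}(w)$ on $M_{s,w}$. These are not $K$-subspaces in general. We set $M_{s,w}=0$ for the other points $w$ of radius $\geq s$. For $a\in k$ we write $M(a,s)=M_{s,x_{a,s}}$. By (S1), $\nabla-a$ has spectral norm $\le s$ on $M(a,s)$, and it has an inverse of spectral norm $<1/s$ on the other summands. Hence
\[M(a,s)=\{m\in M;\ \limsup_j\nor{(\nabla-a)^jm}^{1/j}\le s\}.\]
In particular $K(0,s)=F_s$.

The following lemma is an ultrametric variant of the Sylvester--Rosenblum argument \cite{Ros}.

\begin{Lem}\label{sylvester}
Let $M,N$ be differential modules and let $\varphi:M\to N$ be a bounded $k$-linear map. Put $\ad(\varphi)=\nabla_N\varphi-\varphi\nabla_M$. If $\limsup_j\nor{\ad^j(\varphi)}^{1/j}\le s$, then $\varphi(M_{s,w})\subset N_{s,w}$ for all $w$.
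\end{Lem}
\begin{proof}
Let $w\ne w'$, and let $\psi:M_{s,w}\to N_{s,w'}$ be the corresponding component of $\varphi$. The projectors commute with the connections, so $\psi$ satisfies the same growth condition as $\varphi$. Choose $a\in k$ with $|w-a|\ne|w'-a|$, and let $\beta$ be the larger of these two numbers. Both are $\ge s$, so $\beta>s$.

On the space of bounded maps $M_{s,w}\to N_{s,w'}$, the operator $\ad$ is the difference of two commuting operators, namely composition with $\nabla_N-a$ and composition with $\nabla_M-a$. By (S1), one of them, say $P$, is invertible with $\nsp{P^{-1}}\le1/\beta$, and the other, say $Q$, satisfies $\nsp Q<\beta$. So $\ad=\pm P(1-P^{-1}Q)$ is invertible, with $\nsp{\ad^{-1}}\le1/\beta$. Therefore $\nor\psi\le\nor{\ad^{-j}}\nor{\ad^j(\psi)}\to0$.
\end{proof}

\begin{cor}\label{exact}
The functors $M\mapsto M_{s,w}$ are exact. For an exact sequence $0\to M'\to M\to M''\to0$ of differential modules, we have $\Sigma_\nabla=\Sigma_{\nabla'}\cup\Sigma_{\nabla''}$.
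\end{cor}
\begin{proof}
By Lemma~\ref{sylvester}, the sequence is the direct sum over $w$ of sequences $0\to M'_{s,w}\to M_{s,w}\to M''_{s,w}\to0$, which are therefore exact. So $\Sigma_\nabla$ and $\Sigma_{\nabla'}\cup\Sigma_{\nabla''}$ have the same image under $\tau_s$, for every $s>\rho$. Both are $\rho$-saturated, and we conclude by Lemma~\ref{limit}.
\end{proof}

\begin{cor}\label{product}
We have $K_{s,w}\cdot M(a,s)\subset M_{s,w+a}$.
\end{cor}
\begin{proof}
For $v\in M(a,s)$, let $\varphi_v:(K,d+a)\to(M,\nabla)$ be the map $f\mapsto fv$. Then $\ad(\varphi_v)=\varphi_{(\nabla-a)v}$, so Lemma~\ref{sylvester} applies. The summand of index $w+a$ of $(K,d+a)$ is $K_{s,w}$.
\end{proof}

\subsection{Antecedents and spectrum}
We still assume $s>\rho$.

\begin{Pro}\label{index}
The set $F_s$ is a closed $d$-stable subfield of finite index in $K$.
\end{Pro}
\begin{proof}
By Corollary~\ref{product}, $F_s$ is a ring and the spectral projector $\Pi:K\to F_s$ is $F_s$-linear. For a nonzero $f\in F_s$, we have $f\,\Pi(f^{-1})=\Pi(1)=1$. So $F_s$ is a field.

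Choose $b\in k$ such that $s<|b|<|y|$ for every $y$ in the spectrum of $d$ on $\ker\Pi$. Then $(d/b)^j\to0$ on $F_s$ and $(d/b)^{-j}\to0$ on $\ker\Pi$, in operator norm. Hence $(1-(d/b)^j)^{-1}\to\Pi$. Fix a large $j$, and replace $d$ in this expression by a close approximation given by Theorem~\ref{approx}. We obtain a subfield $F$ of finite index and an $F$-linear operator $\Pi'$ with $\nor{\Pi-\Pi'}<\nor\Pi/4$.

Suppose that $[K:F_s]>[K:F]$. Then there is a finite family $(f_i)$ in $K$ that is $\frac12$-orthogonal over $F_s$ and satisfies a nontrivial relation $\sum h_if_i=0$ with $h_i\in F$. Put $\mu=\max|h_if_i|$, and consider the operator
\[X(g)=\sum_ih_i\Pi(f_ig)=\sum_ih_i(\Pi-\Pi')(f_ig).\]
The second expression gives $\nor X<\mu\nor\Pi/4$. The first shows that $X$ depends only on $\xi=\sum h_i\otimes f_i\in K\otimes_{F_s}K$. By \eqref{eq:orth}, $\nor\xi\ge\mu/2$. Write $\xi=\sum e_l\otimes g_l$, where $(e_l)$ is $\frac12$-orthogonal over $F_s$. Then $|X(g)|\ge\frac12|e_l||\Pi(g_lg)|$ for all $l$ and $g$. Hence
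\[\nor X\ge\tfrac12\nor\Pi\max_l|e_lg_l|\ge\tfrac12\nor\Pi\nor\xi\ge\mu\nor\Pi/4,\]
a contradiction.
\end{proof}

\begin{Pro}\label{antecedent}
Assume that $M$ is irreducible and that $\Sigma_\nabla$ meets $D^+(a,s)$. Then $K\otimes_{F_s}M(a,s)\to M$ is an isomorphism, and
\[\tau_s(\Sigma_\nabla)=a+\tau_s(\Sigma_d).\]
\end{Pro}
\begin{proof}
By Corollary~\ref{product}, $V=M(a,s)$ is a nonzero $F_s$-vector space. Its $K$-span is stable under $\nabla$, so it equals $M$. Thus $M=\sum_wK_{s,w}V$. By Corollary~\ref{product} again, $M_{s,w+a}=K_{s,w}V$ for every $w$. This space is nonzero exactly when $K_{s,w}$ is, which proves the formula.

Suppose that $\sum f_iv_i=0$, where $f_i\in K$, $f_1=1$, and the $v_i\in V$ are independent over $F_s$. Projecting onto $V$ gives $\sum\Pi(f_i)v_i=0$ with $\Pi(f_1)=1$, which is impossible. So the map is injective.
\end{proof}

\subsection{The main result}

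\begin{Pro}\label{irreducible}
Let $M$ be irreducible. Then $\Sigma_\nabla$ has a point of minimal radius, and $\Sigma_\nabla=z+\Sigma_d$ for every such point $z$.
\end{Pro}
\begin{proof}
If $\Sigma_\nabla$ meets $k$, the minimal radius is $0$. If not, all points of $\Sigma_\nabla$ have radius $\ge\rho$, by saturation. For $s\ge\rho$, the set $\{y\in\Sigma_\nabla;\ r(y)\le s\}$ is compact, since its complement in $\Sigma_\nabla$ consists of isolated points. So the infimum of the radius is attained in this case too.

Let $z$ have minimal radius, and put $\sigma=\max(r(z),\rho)$. For $s>\sigma$, choose $a\in k$ with $z\in D^+(a,s)$. Then $\tau_s(z)=x_{a,s}$, and Proposition~\ref{antecedent} gives
\[\tau_s(\Sigma_\nabla)=a+\tau_s(\Sigma_d)=\tau_s(z+\Sigma_d).\]
By Lemma~\ref{limit}, $\Sigma_\nabla$ and $z+\Sigma_d$ have the same image under $\tau_\sigma$. If $z\in k$, then $\sigma=\rho$ and both sets are $\rho$-saturated. If $z\notin k$, then $\sigma=r(z)$ and both sets consist of points of radius $\ge\sigma$, which are fixed by $\tau_\sigma$. In either case the two sets are equal.
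\end{proof}

\begin{Pro}\label{ext}
Let $M,N$ be irreducible with $\operatorname{Ext}^1(M,N)\ne0$. Then $M$ and $N$ have the same spectrum.
\end{Pro}
\begin{proof}
The connection of $H=\operatorname{Hom}_K(M,N)$ is $\ad$, and its cokernel is $\operatorname{Ext}^1(M,N)$ \cite[Lemma 5.3.3]{Ked}. So its spectrum contains $0$. For $s>\rho$, the space $H(0,s)$ is therefore nonzero. As it is stable under $\ad$, the subspaces
\[\bigcap_{\varphi\in H(0,s)}\ker\varphi\subsetneq M\qquad\text{and}\qquad 0\neq\sum_{\varphi\in H(0,s)}\varphi(M)\subset N\]
are differential submodules. Hence the first is $0$ and the second is $N$. By Lemma~\ref{sylvester}, each $\varphi\in H(0,s)$ maps $M_{s,w}$ to $N_{s,w}$. It follows that $M_{s,w}\neq0$ if and only if $N_{s,w}\ne0$. So the two spectra have the same image under $\tau_s$ for all $s>\rho$. We conclude by Lemma~\ref{limit} and saturation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
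Group the Jordan--H\"older constituents of $M$ according to their spectra. By Proposition~\ref{ext} and d\'evissage, $\operatorname{Hom}$ and $\operatorname{Ext}^1$ vanish between two modules if no constituent of one has the same spectrum as a constituent of the other. By induction on the length, $M=\bigoplus M_i$, where $M_i$ is the largest submodule whose constituents all lie in the $i$-th group. By Corollary~\ref{exact}, every nonzero subquotient of $M_i$ has the spectrum common to that group. Conversely, the summands of any decomposition as in (2) are these largest submodules. With Proposition~\ref{irreducible}, this proves (2), and (1) follows.

Assertion (3) is contained in Theorem~\ref{shape}. For (4), apply Proposition~\ref{irreducible} to $(K,d)$. It shows that $a+\Sigma_d=\Sigma_d$ for all $a\in\Sigma_d\cap k$. As $0\in\Sigma_d$, the set $\Sigma_d\cap k$ is the stabilizer of $\Sigma_d$ in $k$.
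\end{proof}

\begin{proof}[Proof of Theorem~\ref{frob}]
The first assertion is Proposition~\ref{index}. For the second, take $V=M_i(a,s)$. The map $K\otimes_{F_s}V\to M_i$ is bijective, by Proposition~\ref{antecedent} applied to the constituents of $M_i$ and by the exactness in Corollary~\ref{exact}.
\end{proof}

\subsection{Link between the spectrum and the radii of convergence}
Let $S$, $\partial$, $r_\partial$ and $\ell$ be as in Theorem~\ref{radii}. A differential module $(M,\nabla)$ over $(K,d)$ is also a differential module over $(K,\partial)$, with connection $\nabla_\partial=d(S)^{-1}\nabla$. Its $\partial$-radius is $\cR(M)=\omega/\nsp{\nabla_\partial}$. Its subsidiary $\partial$-radii are the $\partial$-radii of its constituents.

We recall two facts from \cite[1.2.12--1.2.14]{KX}, valid for any nonzero bounded derivation of a complete field.
\begin{itemize}
\item We have $\nor{\partial^j/j!}\le r_\partial^{-j}$. In particular $\nsp\partial\ge\omega\nor\partial$. So, for $R<r_\partial$, the Taylor map $\iota(f)=\sum_j\partial^j(f)Z^j/j!$ is an isometric ring homomorphism from $K$ to $\cA_R=K\langle Z/R\rangle$.
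\item The radius $\cR(M)$ is the largest $R\le r_\partial$ such that the formal horizontal sections of $\iota^*M$ converge on the open disk of radius $R$. They trivialize $\iota^*M$ on that disk.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{radii}]
Replacing $\nabla$ by $\nabla-a$ translates the spectrum. By Theorem~\ref{main}(2), we may therefore assume that $M$ is irreducible and $a=0$. Put $\delta=\min_{y\in\Sigma_\nabla}|y|$.

If $\delta=0$, then $\nabla$ is not invertible, and neither is $\nabla_\partial$. Proposition~\ref{irreducible}, applied to $\partial$, gives $\Sigma_{\nabla_\partial}=\Sigma_\partial$. So $\cR(M)=r_\partial$ by (S1), as claimed.

Assume now that $\delta>0$. Then $\delta>\rho$ by saturation. Let $0<R<r_\partial$. The derivation $D=\iota(d(S))\dd Z$ of $\cA_R$ satisfies $D\iota=\iota d$ and $D(\ell)=1$. A section of $\cA_R\otimes_{\iota,K}M$ is horizontal if and only if it is killed by $D\otimes1+1\otimes\nabla$. Since $|\ell|_R$ is strictly increasing in $R$, it is enough to prove the two implications below.

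\emph{If $\delta|\ell|_R<\omega$, then $R\le\cR(M)$.} Choose $s>\delta$ with $s|\ell|_R<\omega$. For $v\in M(0,s)$, the series
\[\sum_{j\ge0}\frac{(-\ell)^j}{j!}\otimes\nabla^j(v)\]
converges in $\cA_R\otimes_{\iota,K}M$. It is horizontal, and its value at $Z=0$ is $v$. These vectors $v$ span $M$ by Proposition~\ref{antecedent}. So all formal horizontal sections converge on the disk of radius $R$.

\emph{If $R<\cR(M)$, then $\delta|\ell|_R\le\omega$.} Taking a coordinate in a horizontal basis, we obtain a nonzero bounded map $\gamma:M\to\cA_R$ with $\gamma(fm)=\iota(f)\gamma(m)$ and $\gamma\nabla=D\gamma$. Put $R'=|\ell|_R$. By Weierstrass division, $U\mapsto\ell$ makes $\cA_R$ a finite free algebra over $K\langle U/R'\rangle$. The derivation $D$ extends $\dd U$, so the trace satisfies $\Tr\circ D=\dd U\circ\Tr$. Hence $\varphi=\Tr\circ\gamma$ satisfies $\varphi=(\dd U)^j\varphi\nabla^{-j}$, and
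\[\nor\varphi\le|j!|\,R'^{-j}\,\nor{\nabla^{-j}}\,\nor\varphi\qquad\text{for all }j.\]
We have $\nsp{\nabla^{-1}}=1/\delta$ by (S1). If $\delta R'>\omega$, it follows that $\varphi=0$. Since $\iota(S)=S+Z$, we then have $\Tr((S+Z)^j\gamma(m))=\varphi(S^jm)=0$ for all $j$ and $m$. The powers of $S+Z$ span a dense $K$-subspace of $\cA_R$. The trace form is nondegenerate, because $\cA_R$ is a domain of characteristic zero. So $\gamma=0$, a contradiction.
\end{proof}

\section{Examples and a counterexample}\label{sec:ex}

Let $E$ be a complete extension of $k$, and let $E_N$ be the completion of $E(S_1,\dots,S_N)$ for a Gauss norm. The derivations $\theta_i=S_i\frac{\partial}{\partial S_i}$ satisfy $\nor{\binom{\theta_i}j}\le1$. Mahler expansions therefore give a contracting homomorphism
\begin{equation}\label{eq:mahler}
\mathcal C(\ZZ_p^N,E)\longrightarrow\cL_E(E_N)
\end{equation}
from the algebra of continuous functions, which sends the $i$-th coordinate to $\theta_i$.

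\begin{exam}\label{ex:torus}
Let $K=k_N$ and $d=\sum\lambda_i\theta_i$ with $\lambda_i\in k$. By \eqref{eq:mahler}, $\Sigma_d\subset\sum\ZZ_p\lambda_i$. The monomials are eigenvectors and $\Sigma_d$ is closed, so equality holds.

For $K=\h{x_{0,r}}$ and $d=S\dd S$, Theorem~\ref{main} thus gives \eqref{eq:azz} and the decomposition of \cite{Azz24}. Here $\partial=\dd S$, $r_\partial=r$ and $|\ell|_R=\max_n(R/r)^n/|n|$. The radius in Theorem~\ref{radii} is $r\,\Phi(\delta_i(a))$, where $\Phi$ is the strictly decreasing function
\[\Phi(\delta)=\begin{cases}\omega/\delta&\text{if }\delta\ge1,\\
(|p|^l\omega/\delta)^{1/p^l}&\text{if }|p|^l\le\delta\le|p|^{l-1},\ l\ge1,\\
1&\text{if }\delta=0.\end{cases}\]
These are the values found in \cite{Azz24}.
\end{exam}

\begin{exam}\label{ex:inf}
Let $K=\h{x_{0,1}}$. Let $\alpha\in k^\circ$ have its reduction outside $\mathbb F_p$, and put
\[d=\Big(\frac1S+\frac\alpha{S-1}\Big)^{-1}\dd S .\]
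We claim that $\Sigma_d=\{0\}\cup\{x_{0,s_n};\ n\ge1\}$ for a sequence $(s_n)$ that decreases strictly to $0$.

We have $\ell=\log(1+\frac ZS)+\alpha\log(1+\frac Z{S-1})$, whose $n$-th coefficient has absolute value $1/|n|$. By Theorem~\ref{radii}, $(K,d-a)$ has radius $\Phi(\delta(a))$, where $\delta(a)=\min_{y\in\Sigma_d}|y-a|$. Its horizontal section is
\[\exp(a\ell)=\Big(1+\frac ZS\Big)^a\Big(1+\frac Z{S-1}\Big)^{a\alpha}.\]
The partial fraction expansion of the coefficient of $Z^n$ contains the terms $\binom anS^{-n}$ and $\binom{a\alpha}n(S-1)^{-n}$. So this coefficient has absolute value at least $\max(|\binom an|,|\binom{a\alpha}n|)$. By Example~\ref{ex:torus}, the radius of convergence of $(1+Z)^b$, truncated at $1$, is $\Phi(\operatorname{dist}(b,\ZZ_p))$. By the choice of $\alpha$, one of $a$ and $a\alpha$ is at distance $|a|$ from $\ZZ_p$. Hence $\delta(a)\ge|a|$.

Every $y\in\Sigma_d$ thus satisfies $|y-a|\ge|a|$, and so $|y-a|\geq|y|$, for all $a\in k$. This means that $y=x_{0,|y|}$. In particular $\rho=0$. By Theorem~\ref{shape}, it remains to show that $\Sigma_d$ is infinite. If it were finite, then $d$ would have spectrum $\{0\}$ on $F_s$ for small $s$. The inequality $\nsp{d|_{F_s}}\ge\omega\nor{d|_{F_s}}$ would give $d|_{F_s}=0$. Since $K/F_s$ is finite, this would force $d=0$. The claim follows.

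A subgroup of $k$ that stabilizes $\Sigma_d$ must stabilize $\Sigma_d\cap k=\{0\}$. So $\Sigma_d$ is not a finite union of orbits under any subgroup of $k$. Moreover, for $0<|a|<s_1$, the sets $\Sigma_d$ and $a+\Sigma_d$ are distinct and both contain $x_{0,s_1}$.
\end{exam}

We finally show that $\h x$ cannot be replaced by an arbitrary complete field.

\begin{Pro}\label{counter}
There are a complete extension $\Omega$ of $k$, a bounded $k$-linear derivation $d$ of $\Omega$, and a differential module of rank one over $(\Omega,d)$ whose spectrum is not of the form $\{z_1,\dots,z_\nu\}+\Sigma_d$.
\end{Pro}
\begin{proof}
Since $0\in\Sigma_d$, a set of that form has a point of minimal radius, namely one of the $z_i$. We construct a spectrum that has points of arbitrarily small radius and does not meet $k$.

Choose $a_0,a_1,\ldots\in k^\circ$ whose reductions are linearly independent over $\mathbb F_p$, and numbers $r_i\in(0,1)$ tending to $0$. Let $E$ be the completion of $k(U_0,U_1,\dots)$ for the Gauss norm with $|U_i|=r_i$, and put $t_i=a_i+U_i$. Let $\Omega$ be the completion of $\bigcup_NE_N$, where $|S_i|=1$. The $E$-linear derivation $d=\sum_{i\ge1}(t_i-t_0)\theta_i$ has norm $\le1$ on each $E_N$, and so extends to $\Omega$. Put $\nabla=d+t_0$.

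For $i\ge1$, we claim that $\pi(t_i)=x_{a_i,r_i}$ lies in $\Sigma_\nabla$. Otherwise, by (S2), the $E\ct_kE$-linear operator $\nabla\otimes1-1\otimes t_i$ is invertible on $\Omega\ct_kE$. Extending scalars along the multiplication $E\ct_kE\to E$, we find that $\nabla-t_i$ is invertible on $\Omega$. This is false, since $\nabla(S_i)=t_iS_i$.

Now let $a\in k$. Consider the finitely supported families $(n_i)_{i\geq0}$ in $\ZZ_p$ with $\sum n_i=1$. For each of them,
\begin{equation}\label{eq:far}
\Big|\sum n_it_i-a\Big|=\max\Big(\Big|\sum n_ia_i-a\Big|,\ \max_i|n_i|r_i\Big).
\end{equation}
The families for which this number is $<1$ are all congruent modulo $p$. If there are any, there is thus an index $j$ such that $n_j$ is a unit for all of them, and then \eqref{eq:far} is at least $r_j$. So \eqref{eq:far} is bounded below by some $\varepsilon>0$.

On $E_N$, the operator $\nabla-a$ is the image under \eqref{eq:mahler} of the function
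\[(n_1,\dots,n_N)\longmapsto t_0+\sum_{i=1}^N n_i(t_i-t_0)-a .\]
Hence it has an inverse of norm at most $1/\varepsilon$, for every $N$. By density, $\nabla-a$ is invertible on $\Omega$. Thus $\Sigma_\nabla\cap k=\varnothing$.
\end{proof}

\end{document}
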